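\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\D}{\langle D\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sym}{\mathrm{sym}}
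\newcommand{\skw}{\mathrm{skew}}

\title[Parabolic $H$-convergence in the Riesz fractional setting]{Parabolic $H$-convergence in the Riesz fractional setting: the dependence on the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For stationary problems in Riesz fractional divergence form, the effective coefficients inside the domain are known to be the classical ones, whatever the order $s$. We show that this fails for evolution problems in media oscillating in space and time, and we determine what replaces it. Given nonlinear monotone maps $A_h$ with $p$-growth, we find one subsequence along which the operators $\partial_t-\div^s(A_h(x,t,\nabla^s\,))$ $H$-converge for all $s\in(0,1]$. The limit is a regulated function of $s$. For conservative maps and all but countably many $s$, it has a potential, which is the density of a $\Gamma$-limit and is non-increasing in $s$. In the linear case we characterise the matrix-valued functions of $s$ that occur. For symmetric coefficients and $n\ge3$, they are those whose symmetric part is non-increasing and whose skew part is controlled by the jumps of the symmetric part. For general coefficients, $n\ge2$, and any countable set of orders, they are the uniformly elliptic functions of finite $q$-variation for some $q<\infty$. The main tool is a one-sided div-curl lemma linking equations of different orders.
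\end{abstract}

\maketitle

\section{Introduction}

The study of limits of equations with rough coefficients began with Spagnolo's work on the heat equation~\cite{Spagnolo}. Its elliptic branch grew into the $H$-convergence of Murat and Tartar, which also covers monotone operators; see~\cite{CPDMDF,Tartar}. Its parabolic branch deals with
\[
\partial_tu_h-\div(A_h(x,t,\nabla u_h))=f,
\]
where the medium may oscillate in time as well as in space. Compactness was proved in~\cite{CS,ZKO} for linear equations and was extended to monotone ones in~\cite{MPV,Pankov,Svanstedt}. Oscillations in time have effects with no stationary analogue. In periodic media the cell problem depends on the ratio between the two scales~\cite{BLP}, and symmetric coefficients may have a non-symmetric limit~\cite{AO}.

A nonlocal theory has recently been built on the Riesz fractional gradient $\nabla^s$ and divergence $\div^s$ of~\cite{SS15,Silhavy}. Caponi, Carbotti, and Maione~\cite{CCM} proved $H$-compactness for the linear operators $-\div^s(B_h(x)\nabla^s\,)$. Buchinger et al.~\cite{BBCEJW} characterised this convergence and treated the associated heat equation with time-independent coefficients. Brusca, Caponi, Carbotti, Maione, and Paronetto~\cite{BCCMP} considered monotone operators and their energies, and Douanla~\cite{Douanla} developed the two-scale theory for periodic coefficients depending on $x$. These works reach the same conclusion: inside the domain, the nonlocal effective law is the local one and does not depend on $s$. New effects appear at high contrast~\cite{DW}, but there too the homogenised tensor is independent of $s$. It is natural to ask whether the effective law of a uniformly elliptic composite can detect the nonlocality at all.

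In this paper we answer this question for the problems
\begin{equation}\label{eq:intro}
\begin{cases}
\partial_tu_h-\div^s(A_h(x,t,\nabla^su_h))=f&\text{in }\Omega\times(0,T),\\
u_h=0&\text{in }(\R^n\setminus\Omega)\times(0,T),\\
u_h(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
The maps $A_h$ belong to the monotone class of~\cite{BCCMP,CPDMDF} and are merely measurable in $(x,t)$. The order $s$ ranges in $(0,1]$, and $s=1$ is the local case. The stationary theory rests on the Riesz potential, which turns fractional gradients into classical ones~\cite{KS}. Here that substitution replaces $\partial_t$ by $(-\Delta)^{1-s}\partial_t$, so~\eqref{eq:intro} does not reduce to a local problem. Heuristically, an oscillation with wave vector $k$ and time frequency $\omega$ has time to relax when $|\omega|\ll|k|^{2s}$, and is frozen when $|\omega|\gg|k|^{2s}$. Different orders therefore see different parts of the same microstructure.

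Our first main result, Theorem~\ref{thm:all}, is a compactness theorem for all orders at once. Every sequence $(A_h)_h$ has a subsequence along which~\eqref{eq:intro} $H$-converges for \emph{every} $s\in(0,1]$, to a map $A^s$ of the same class. The function $s\mapsto A^s$ has one-sided limits everywhere, and for $p=2$ it has finite $q$-variation for some $q<\infty$. To our knowledge, compactness is new even for a single $s<1$ and linear equations.

The second main result, Theorem~\ref{thm:conservative}, concerns conservative maps. For all but countably many $s$, the limit $A^s$ is again conservative, and its potential is the density of the $\Gamma$-limit of the space-time energies. This potential is non-increasing in $s$. In this sense, lowering the order can only make a composite stiffer.

The function $s\mapsto A^s$ is constant when the maps do not depend on time (Proposition~\ref{prop:autonomous}). In general it is not: by Corollary~\ref{cor:inequivalent}, no two orders give the same notion of convergence. For the periodic maps $A(x/\varepsilon,t/\varepsilon^{2\sigma},\xi)$ we compute $A^s$ in Theorem~\ref{thm:periodic}. At $s=\sigma<1$ the cell problem is itself nonlocal.

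The third main result shows that, in the linear case, the restrictions above are essentially the only ones. Let $n\ge3$. By Theorem~\ref{thm:symmetric}, a bounded, uniformly elliptic family of matrices $(B^s)_{s\in(0,1]}$ arises from one sequence of symmetric coefficients if and only if $B^s_\sym$ is non-increasing and
\[
|B^s_\skw\eta\cdot\zeta|^2\le\big[(B^{s-}_\sym-B^s_\sym)\zeta\cdot\zeta\big]\,\big[(B^s_\sym-B^{s+}_\sym)\eta\cdot\eta\big]\quad\text{for all }\zeta,\eta\in\R^n,
\]
with a suitable convention at $s=1$. Without symmetry, for $n\ge2$ and on any countable set of orders, the only condition is finite $q$-variation for some $q<\infty$ (Theorem~\ref{thm:general}). In particular, any two elliptic matrices are the local limit and the nonlocal limit of a single sequence.

The key tool is Lemma~\ref{lem:divcurl}. If $r<s$, the product of a gradient coming from an equation of order $r$ and a flux coming from an equation of order $s$ is weakly continuous. The same is false for $r>s$. Hence the correctors of the various orders form a triangular system, much like Galerkin approximations on nested subspaces. We combine this fact with a Céa-type estimate and with the dyadic argument by which James~\cite{James} excludes long triangular systems in uniformly convex spaces.

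For a fixed order we follow Tartar's method of oscillating test functions, and we compare gradients of different orders in the spirit of~\cite{KS}. The realisation results start from explicit travelling waves. For the local equation, such waves are used in~\cite{Dirichlet} to produce skew effective matrices. We also borrow the decomposition of functions of finite $q$-variation from~\cite{CRS}, and that of positive matrices from~\cite{Nash}.

We mention the limits of our results. As in~\cite{BCCMP,CCM}, the maps are prescribed outside $\Omega$. The realising sequences may have worse ellipticity constants than their limits. For $n=2$ we prove the sufficiency part of Theorem~\ref{thm:symmetric} only for symmetric families, and we do not characterise the nonlinear families that occur.

Sections~\ref{sec:prelim} and~\ref{sec:problem} contain the preliminaries and the formulation of the problem. In Section~\ref{sec:fixed} we prove the div-curl lemma and compactness for a fixed order. Section~\ref{sec:order} studies the dependence on the order, and Section~\ref{sec:conservative} the conservative case. Section~\ref{sec:periodic} treats time-independent and periodic media. The characterisation theorems are proved in Section~\ref{sec:linear}.

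\section{Notation and preliminaries}\label{sec:prelim}

We fix $n\ge1$, $p\in[2,\infty)$, positive constants $\lambda,\Lambda,T$, and a bounded open set $\Omega\subset\R^n$ with $|\partial\Omega|=0$. We write
\[
Q\coloneqq\Omega\times(0,T),\qquad Q_\infty\coloneqq\R^n\times(0,T),\qquad z=(x,t).
\]
Functions are extended by zero when needed, and unspecified limits are taken as $h\to\infty$. We set $(a\otimes b)\xi\coloneqq(b\cdot\xi)a$. On $\C^n$ the dot product is bilinear, and $v^*$ is the conjugate transpose of $v$. If $b$ maps a set $S\subset\R$ into a normed space and $q\in[1,\infty)$, its \emph{$q$-variation} is
\[
\Var_qb\coloneqq\sup\Big\{\Big(\sum_{i=1}^m\|b(s_i)-b(s_{i-1})\|^q\Big)^{1/q}:s_0<\dots<s_m\text{ in }S\Big\}.
\]

For $s\in(0,1)$ and a bounded Lipschitz function $\psi$, the Riesz fractional gradient is
\[
\nabla^s\psi(x)\coloneqq\mu_{n,s}\int_{\R^n}\frac{(\psi(y)-\psi(x))(y-x)}{|y-x|^{n+s+1}}\,\d y.
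\]
The constant $\mu_{n,s}>0$ is such that $\nabla^s$ has symbol $ik|k|^{s-1}$. We set $\nabla^1\coloneqq\nabla$, and $\div^s$ is the negative adjoint of $\nabla^s$. Let $\D\coloneqq(1-\Delta)^{1/2}$. For $\alpha\in\R$ and $q\in(1,\infty)$, let
\[
H^{\alpha,q}(\R^n)\coloneqq\D^{-\alpha}L^q(\R^n),\qquad X^{\alpha,q}\coloneqq L^q(\R;H^{\alpha,q}(\R^n)).
\]
For $s\in(0,1]$, the quantity $\|u\|_{L^q}+\|\nabla^su\|_{L^q}$ is an equivalent norm on $H^{s,q}(\R^n)$; see~\cite[Theorem~1.7]{SS15}. All these operators act on the space variable only.

\begin{lemma}\label{lem:calculus}
Let $r,s\in(0,1]$, $q\in(1,\infty)$, and $\phi\in C_c^\infty(\R^{n+1})$.
\begin{itemize}
\item[(i)] The commutator $[\nabla^s,\phi]w\coloneqq\nabla^s(\phi w)-\phi\nabla^sw$ extends to a bounded operator from $L^q(\R^{n+1})$, and from $L^\infty(\R^{n+1})$, into $L^q$. The same is true of $[\div^s,\phi]$.
\item[(ii)] The operator $\nabla^s\D^{r-s}-\nabla^r$ is bounded on $L^q$.
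\item[(iii)] If $(u_h)_h$ is bounded in $X^{s,q}$ and $u_h\to0$ in $L^q$, then $u_h\to0$ in $X^{\alpha,q}$ for all $\alpha<s$.
\item[(iv)] If $u,w\in X^{s,p}$ vanish for $t\notin[0,T]$ and $\partial_tu,\partial_tw\in X^{-s,p'}$, then $\langle\partial_tu,w\rangle=-\langle\partial_tw,u\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is clear for $s=1$. For $s<1$, the commutator is an integral operator whose kernel is bounded by $C|\phi(y,t)-\phi(x,t)|\,|y-x|^{-n-s}$. The $L^q$ bound follows from Young's inequality. The $L^\infty$ bound holds because the integral of this kernel in $y$ is $O((1+|x|)^{-n-s})$ and has compact support in $t$.

The derivatives of order $m$ of the symbol in (ii) are $O(|k|^{\min\{r,s\}-m})$ for $|k|\le1$ and $O(|k|^{r-2-m})$ for $|k|\ge1$, so Mikhlin's theorem applies. Assertion (iii) follows by interpolation. For (iv), after mollifying in $(x,t)$, the function $\partial_t(uw)$ belongs to $L^1(\R^{n+1})$ and has zero integral on every time line.
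\end{proof}

Let $H^{s,p}_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^{s,p}(\R^n)$. The seminorm $\|\nabla^s\cdot\|_{L^p(\R^n)}$ is an equivalent norm on this space, and the embedding into $L^p(\Omega)$ is compact; see~\cite{SS15,SS18}. We define
\[
V^s\coloneqq L^p(0,T;H^{s,p}_0(\Omega)),\qquad W^s\coloneqq\{u\in V^s:\partial_tu\in(V^s)'\},
\]
and we give $V^s$ the norm $\|\nabla^su\|_{L^p(Q_\infty)}$. By~\cite[Section~III.1]{Showalter}, the space $W^s$ embeds compactly into $L^p(Q)$ and continuously into $C([0,T];L^2(\Omega))$, and
\begin{equation}\label{eq:energy}
2\langle\partial_tu,u\rangle=\|u(T)\|_{L^2(\Omega)}^2-\|u(0)\|_{L^2(\Omega)}^2\quad\text{for }u\in W^s.
\end{equation}
We shall also use the following fact from~\cite[Lemma~7.8]{CPDMDF}.

\begin{lemma}\label{lem:holder}
Let $\gamma,\delta\ge0$ with $\gamma+\delta\le1$. Let $a_h,b_h,c_h\in L^1(U)$ satisfy $a_h,b_h\ge0$ and $|c_h|\le a_h^\gamma b_h^\delta$. If these sequences converge in $\mathcal D'(U)$ to $a,b,c\in L^1(U)$, then $|c|\le a^\gamma b^\delta$ a.e.\ in $U$.
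\end{lemma}

\section{The parabolic \texorpdfstring{$H$}{H}-convergence problem}\label{sec:problem}

\begin{definition}
We denote by $\M=\M_Q(p,\lambda,\Lambda)$ the class of Carathéodory maps $A\colon Q\times\R^n\to\R^n$ with the following properties. For a.e.\ $z\in Q$ and all $\xi,\eta\in\R^n$, writing $a=A(z,\xi)$ and $b=A(z,\eta)$,
\begin{itemize}
\item[(M1)] $A(z,0)=0$,
\item[(M2)] $(a-b)\cdot(\xi-\eta)\ge\lambda|\xi-\eta|^p$,
\item[(M3)] $|a-b|\le\Lambda[1+a\cdot\xi+b\cdot\eta]^{\frac{p-2}{p}}[(a-b)\cdot(\xi-\eta)]^{\frac1p}$.
\end{itemize}
\end{definition}

This is the class of~\cite{BCCMP}, with the time variable added. We call two pairs $(\xi,a)$ and $(\eta,b)$, with $a\cdot\xi\ge0$ and $b\cdot\eta\ge0$, \emph{compatible} if they satisfy (M2) and (M3). If they are compatible with each other and with $(0,0)$, the inequalities of Cauchy--Schwarz and Young give
\begin{equation}\label{eq:growth}
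|a|\le C(1+|\xi|^{p-1}),\qquad|a-b|^{p-1}\le\Lambda^p[1+a\cdot\xi+b\cdot\eta]^{p-2}|\xi-\eta|.
\end{equation}

Every $A\in\M$ is extended to $Q_\infty\setminus Q$ by a fixed Carathéodory map $A_0$ satisfying (M2) and $|A_0(z,\xi)|\le C|\xi|^{p-1}$; for instance, a multiple of $|\xi|^{p-2}\xi$. We often write $A(E)$ for the function $z\mapsto A(z,E(z))$.

\begin{lemma}\label{lem:existence}
Let $s\in(0,1]$, $G\in L^p(Q;\R^n)$, $f\in(V^s)'$, and $u_0\in L^2(\Omega)$. For every $A\in\M$ there is a unique $u\in W^s$ such that
\begin{equation}\label{eq:problem}
\partial_tu-\div^sA(G+\nabla^su)=f\quad\text{in }(V^s)',\qquad u(0)=u_0.
\end{equation}
The norm of $u$ in $W^s$, and that of the momentum $A(G+\nabla^su)$ in $L^{p'}(Q_\infty;\R^n)$, are bounded independently of $A$.
\end{lemma}

\begin{proof}
The operator $u\mapsto-\div^sA(G+\nabla^su)$ from $V^s$ to $(V^s)'$ is bounded, continuous, strictly monotone, and coercive. Existence and uniqueness follow from Lions' theorem~\cite[Proposition~III.4.1]{Showalter}. The bounds follow by testing with $u$ and using (M2), \eqref{eq:energy}, and~\eqref{eq:growth}.
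\end{proof}

\begin{definition}
Let $s\in(0,1]$ and $A_h,A\in\M$. We say that $A_h$ \emph{$H_s$-converges} to $A$ if, for $G=0$ and all data $f$ and $u_0$, the corresponding solutions $u_h$ and $u$ of~\eqref{eq:problem} satisfy
\begin{itemize}
\item[(H1)] $u_h\wto u$ in $W^s$,
\item[(H2)] $A_h(\nabla^su_h)\wto A(\nabla^su)$ in $L^{p'}(Q_\infty;\R^n)$.
\end{itemize}
\end{definition}

For $s=1$ this is the classical parabolic $G$-convergence, with convergence of the momenta.

\section{A div-curl lemma and compactness for a fixed order}\label{sec:fixed}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:fixed}
Let $s\in(0,1]$. Every sequence in $\M$ has a subsequence that $H_s$-converges to an element of $\M$, and $H_s$-limits are unique.
\end{theorem}

We first express, in a local way, that a pair of oscillating fields behaves like the gradient and the momentum of a solution.

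\begin{definition}\label{def:admissible}
Let $U\subset Q$ be open, and let $E_h\wto E$ in $L^p(U;\R^n)$ and $J_h\wto J$ in $L^{p'}(U;\R^n)$. We say that $(E_h,J_h)$ is \emph{$s$-admissible} in $U$, with limit $(E,J)$, if the following holds. For all $\phi\in C_c^\infty(U)$ and $\delta\in(0,1)$ there are $u_h\in X^{s,p}$, vanishing for $t\notin[0,T]$, such that
\begin{itemize}
\item[(A1)] $u_h\to0$ in $L^p(\R^{n+1})$ and $\limsup_h\|\nabla^su_h-\phi(E_h-E)\|_{L^p(\R^{n+1})}\le\delta$,
\item[(A2)] $\partial_tu_h-\div^s(\phi(J_h-J))=f_h+g_h$ in $\mathcal D'(\R^{n+1})$, where $\limsup_h\|f_h\|_{X^{-s,p'}}\le\delta$ and $(g_h)_h$ is bounded in $L^{p'}(\R^{n+1})$.
\end{itemize}
\end{definition}

Admissibility is preserved by linear combinations, by subsequences, and by restriction to smaller open sets. It also holds for any weakly convergent sequence that admissible ones approximate arbitrarily well in the sense of $\limsup_h\|\cdot\|_{L^p\times L^{p'}}$.

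\begin{lemma}\label{lem:solutions}
Let $u_h\wto u$ in $W^s$ and $J_h\wto J$ in $L^{p'}(Q_\infty;\R^n)$, and assume that $\partial_tu_h-\div^sJ_h\in(V^s)'$ does not depend on $h$. Then $(G+\nabla^su_h,J_h)$ is $s$-admissible in $Q$ for every $G\in L^p(Q;\R^n)$.
\end{lemma}

\begin{proof}
Let $y_h\coloneqq u_h-u$ and $j_h\coloneqq J_h-J$. Then $y_h\to0$ in $L^p$ and $\partial_ty_h=\div^sj_h$ in $(V^s)'$. The functions $\phi y_h$ satisfy (A1) by Lemma~\ref{lem:calculus}(i). Testing the equation with $\phi\psi$, for $\psi\in C_c^\infty(\R^{n+1})$, we get
\[
\partial_t(\phi y_h)-\div^s(\phi j_h)=y_h\partial_t\phi-[\div^s,\phi]j_h.
\]
The right-hand side is bounded in $L^{p'}$ because $p'\le p$.
\end{proof}

\begin{lemma}[One-sided div-curl lemma]\label{lem:divcurl}
Let $0<r\le s\le1$. Let $(E_h,J_h)$ be $r$-admissible and $(E_h',J_h')$ be $s$-admissible in $U$, with limits $(E,J)$ and $(E',J')$.
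\begin{itemize}
\item[(i)] If $r=s$, then $E_h\cdot J_h'+E_h'\cdot J_h\to E\cdot J'+E'\cdot J$ in $\mathcal D'(U)$. In particular, $E_h\cdot J_h\to E\cdot J$.
\item[(ii)] If $r<s$, then $E_h\cdot J_h'\to E\cdot J'$ in $\mathcal D'(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that all the limits vanish. Let $\phi,\psi\in C_c^\infty(U)$, with $\psi=1$ on the support of $\phi$, and fix $\delta\in(0,1)$. Let $u_h$ be given by Definition~\ref{def:admissible} for $(E_h,J_h)$ and $\phi$, and let $u_h'$ be given for $(E_h',J_h')$ and $\psi$. By (A1), the upper limits of $\|u_h\|_{X^{r,p}}$ and $\|u_h'\|_{X^{s,p}}$ are bounded independently of $\delta$.

Set $w_h\coloneqq\D^{r-s}u_h$. Then $\|w_h\|_{X^{s,p}}=\|u_h\|_{X^{r,p}}$ and $w_h\to0$ in $L^p$. By Lemma~\ref{lem:calculus}(ii), we also have $\nabla^sw_h-\nabla^ru_h\to0$ in $L^p$. Hence (A1) and (A2) give
\begin{equation}\label{eq:dc}
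\int\phi E_h\cdot J_h'\,\d z=\int\nabla^sw_h\cdot\psi J_h'\,\d z+O(\delta)+o(1)=-\langle\partial_tu_h',w_h\rangle+O(\delta)+o(1).
\end{equation}

If $r=s$, then $w_h=u_h$. We add to~\eqref{eq:dc} the identity obtained by exchanging the two sequences. The sum of the two dualities is zero by Lemma~\ref{lem:calculus}(iv), and (i) follows because $\delta$ is arbitrary.

If $r<s$, then $\partial_tu_h$ is bounded in $X^{-r,p'}$ by (A2), so $\partial_tw_h$ is bounded in $X^{s-2r,p'}$. Since $2r-s<s$, Lemma~\ref{lem:calculus}(iii) gives $u_h'\to0$ in $X^{2r-s,p}$. Therefore
\[
-\langle\partial_tu_h',w_h\rangle=\langle\partial_tw_h,u_h'\rangle\to0,
\]
which proves (ii).
\end{proof}

We now identify the limit. Let $\mathcal B_hf$ be the solution of~\eqref{eq:problem} with $A=A_h$, $G=0$, and $u_0=0$. Fix a countable dense set $\mathcal F\subset(V^s)'$ containing $0$.

\begin{proposition}\label{prop:limit}
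Let $A_h\in\M$. Assume that, for every $f\in\mathcal F$,
\[
\nabla^s\mathcal B_hf\wto E^f\ \text{ in }L^p(Q_\infty;\R^n),\qquad A_h(\nabla^s\mathcal B_hf)\wto J^f\ \text{ in }L^{p'}(Q;\R^n).
\]
Then there is a unique $A\in\M$ such that $J^f=A(E^f)$ a.e.\ in $Q$ for all $f\in\mathcal F$. Moreover:
\begin{itemize}
\item[(i)] if, along a subsequence, $(E_h,A_h(E_h))$ is $s$-admissible in $U$ with limit $(E,J)$, then $J=A(E)$ a.e.\ in $U$;
\item[(ii)] for all $G$, $f$, and $u_0$, the solutions and the momenta of~\eqref{eq:problem} for $A_h$ converge weakly to those for $A$. In particular, $A_h$ $H_s$-converges to $A$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1.} We claim that $\{E^f(z):f\in\mathcal F\}$ is dense in $\R^n$ for a.e.\ $z\in Q$. By (M2) and~\eqref{eq:energy},
\begin{equation}\label{eq:monotone}
\langle f-g,\mathcal B_hf-\mathcal B_hg\rangle\ge\lambda\|\mathcal B_hf-\mathcal B_hg\|_{V^s}^p.
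\end{equation}
So the maps $\mathcal B_h$ are uniformly Hölder continuous, and $\mathcal B_hf\wto\mathcal Bf$ in $V^s$ for every $f\in(V^s)'$. The limit map $\mathcal B$ is continuous and monotone, and $\mathcal B0=0$.

Let $w\in C_c^\infty(Q)$. Then $w=\mathcal B_hg_h$ for a bounded sequence $(g_h)_h$ in $(V^s)'$. By~\eqref{eq:monotone} and Young's inequality,
\[
\langle f,\mathcal Bf-w\rangle\ge-C_w\quad\text{for all }f\in(V^s)'.
\]
Let $\mathcal J\colon(V^s)'\to V^s$ be the duality map, and let $\varepsilon>0$. By the Browder--Minty theorem there is $f_\varepsilon$ with $\varepsilon\mathcal Jf_\varepsilon+\mathcal Bf_\varepsilon=w$. Testing with $f_\varepsilon$ gives $\varepsilon\|f_\varepsilon\|^2\le C_w$, and so $\|\mathcal Bf_\varepsilon-w\|_{V^s}\le(\varepsilon C_w)^{1/2}$. It follows that $\mathcal B(\mathcal F)$ is dense in $V^s$.

Now take a countable subset of $C_c^\infty(\Omega)$ that is dense for the $C^1$ norm. For each $\psi$ in it, $\nabla^s\psi$ is the a.e.\ limit in $Q$ of a sequence of fields $E^f$. For every $x_0\in\Omega$, the linear map $\psi\mapsto\nabla^s\psi(x_0)$ is continuous for the $C^1$ norm. It is also onto: if $\rho\ge0$ is a radial cut-off function, then $\rho(x-x_0)\,\xi\cdot(x-x_0)$ is mapped to a positive multiple of $\xi$. The claim follows.

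{\bf Step 2.} Let $(E_h,A_h(E_h))$ and $(E_h',A_h(E_h'))$ be $s$-admissible in $U$. We apply Lemma~\ref{lem:divcurl}(i) to these sequences and to their difference. Then we can pass to the limit in (M2) by convexity, and in (M3) by Lemma~\ref{lem:holder}. Thus the two limits are compatible a.e.\ in $U$.

By Lemma~\ref{lem:solutions}, this applies to all the pairs $(E^f,J^f)$, and $(0,0)$ is one of them. By~\eqref{eq:growth} and Step~1, for a.e.\ $z$ the assignment $E^f(z)\mapsto J^f(z)$ has a unique continuous extension $A(z,\cdot)$ to $\R^n$. This extension satisfies (M1)--(M3). It is measurable in $z$: after enumerating $\mathcal F$, the value $A(z,\xi)$ is the limit as $m\to\infty$ of $J^f(z)$, where $f$ is the first element with $|E^f(z)-\xi|<1/m$.

In (i), the pair $(E(z),J(z))$ is compatible with $(E^f(z),A(z,E^f(z)))$ for every $f\in\mathcal F$. Letting $E^f(z)\to E(z)$ in~\eqref{eq:growth}, we obtain $J(z)=A(z,E(z))$.

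{\bf Step 3.} In (ii), along a subsequence, the solutions $u_h$ and the momenta converge weakly to some $u$ and $J$. These satisfy $\partial_tu-\div^sJ=f$ and $u(0)=u_0$. By Lemma~\ref{lem:solutions} and (i), we have $J=A(G+\nabla^su)$ in $Q$.

If $\phi\in C_c^\infty((\R^n\setminus\overline\Omega)\times(0,T))$, then
\[
\phi\nabla^s(u_h-u)=-[\nabla^s,\phi](u_h-u)\to0\quad\text{in }L^p.
\]
Since $|\partial\Omega|=0$, it follows that $J=A_0(\nabla^su)$ a.e.\ outside $Q$. So $u$ is the solution for $A$, and the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The assumption of Proposition~\ref{prop:limit} holds along a diagonal subsequence, which gives compactness. If $A_h$ $H_s$-converges to $\widehat A$, then the assumption holds with $J^f=\widehat A(E^f)$. Hence $\widehat A$ is the map $A$ of the proposition.
\end{proof}

In particular, properties (i) and (ii) of Proposition~\ref{prop:limit} hold for every $H_s$-convergent sequence.

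\begin{corollary}\label{cor:properties}
Let $s\in(0,1]$.
\begin{itemize}
\item[(a)] $H_s$-convergence is metrisable on $\M$.
\item[(b)] Assume that for every $\xi\in\R^n$ there is $a_\xi\in L^{p'}(Q;\R^n)$ such that, in every open set $U\subset\subset Q$, some sequence $(E_h,A_h(E_h))$ is $s$-admissible with limit $(\xi,a_\xi)$. Then $A_h$ $H_s$-converges to a map $A$ with $A(\cdot,\xi)=a_\xi$.
\item[(c)] If two $H_s$-convergent sequences coincide on an open set $U$, so do their limits.
\item[(d)] Let $p=2$. Limits of linear maps are linear. If $B_h$ $H_s$-converges to $B$ and $R$ is a constant skew matrix, then $B_h+R$ $H_s$-converges to $B+R$, in a class with larger $\Lambda$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:limit}, $H_s$-convergence is equivalent to the convergence of countably many real-valued functions of $A$. This gives (a). Assertion (b) follows from Theorem~\ref{thm:fixed} and Proposition~\ref{prop:limit}(i).

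Assume now that $A_h$ $H_s$-converges to $A$. Let $v_h$ solve~\eqref{eq:problem} for $A_h$, with the data
\begin{equation}\label{eq:data}
G=\xi\mathbf 1_Q,\qquad f=-\div^sA(G),\qquad u_0=0.
\end{equation}
The solution for $A$ is $0$. Hence $(\xi+\nabla^sv_h,A_h(\xi+\nabla^sv_h))$ is $s$-admissible in $Q$, with limit $(\xi,A(\xi))$. Applying Proposition~\ref{prop:limit}(i) to the restrictions of these sequences, and to their linear combinations, we get (c) and linearity.

Finally, $\div^s(R\nabla^s\,)=0$. So (A1) shows that $(0,RE_h)$ is admissible whenever $(E_h,J_h)$ is, and the last assertion follows from (b).
\end{proof}

\section{Compactness for all orders}\label{sec:order}

We now let the order vary.

\begin{theorem}\label{thm:all}
Let $A_h\in\M$. There exist a subsequence, maps $A^s\in\M$ for $s\in(0,1]$, and a countable set $\Sigma\subset(0,1)$ with the following properties.
\begin{itemize}
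\item[(i)] The subsequence $H_s$-converges to $A^s$ for every $s\in(0,1]$.
\item[(ii)] For every $\xi\in\R^n$, the function $s\mapsto A^s(\cdot,\xi)\in L^{p'}(Q;\R^n)$ has one-sided limits everywhere and is continuous at each point of $(0,1)\setminus\Sigma$.
\item[(iii)] If $p=2$, this function has finite $q$-variation, for some $q$ depending only on $\lambda$ and $\Lambda$.
\end{itemize}
\end{theorem}

Fix $\xi\in\R^n$. Whenever $A_h$ $H_s$-converges to a map $A^s$, we define the \emph{correctors}
\[
E_h^s=E_h^{s,\xi}\coloneqq\xi+\nabla^sv_h,\qquad J_h^s=J_h^{s,\xi}\coloneqq A_h(E_h^s)\qquad\text{in }Q,
\]
where $v_h$ is the solution with data~\eqref{eq:data} and $A=A^s$. They are $s$-admissible, with limit $(\xi,A^s(\xi))$. In the next three lemmas we assume that $A_h$ converges for all the orders involved. Norms and integrals are taken over $Q$.

\begin{lemma}\label{lem:correctors}
There are constants $C_0$ and $C_1$, independent of $h$ and of the orders, such that
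\begin{equation}\label{eq:bounds}
\|E_h^s\|_{L^p}\le C_0,\qquad\|J_h^r-J_h^s\|_{L^{p'}}\le C_1\|E_h^r-E_h^s\|_{L^p}^{\frac1{p-1}}.
\end{equation}
If $p=2$, one can take $C_1=\Lambda^2$. Moreover,
\begin{equation}\label{eq:triangular}
\int J_h^s\cdot(E_h^r-E_h^{r'})\,\d z\to0\quad\text{whenever }r,r'\le s.
\end{equation}
\end{lemma}

\begin{proof}
Testing the equation with $v_h$ and using~\eqref{eq:energy}, we find
\begin{equation}\label{eq:test}
\int_{Q_\infty}\big(A_h(G+\nabla^sv_h)-A^s(G)\big)\cdot\nabla^sv_h\,\d z\le0.
\end{equation}
Thus $\lambda\|\nabla^sv_h\|_{L^p}^{p-1}\le\|A_h(\xi)-A^s(\xi)\|_{L^{p'}}$. Now~\eqref{eq:bounds} follows from~\eqref{eq:growth} and Hölder's inequality.

The integrand in~\eqref{eq:test} is nonnegative outside $Q$, so
\[
\limsup_h\int J_h^s\cdot E_h^s\,\d z\le\int A^s(\xi)\cdot\xi\,\d z.
\]
On the other hand, $J_h^s\cdot E_h^s\to A^s(\xi)\cdot\xi$ in $\mathcal D'(Q)$ by Lemma~\ref{lem:divcurl}(i). Therefore, for $\phi\in C_c^\infty(Q)$ with $0\le\phi\le1$,
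\[
\limsup_h\lambda\int(1-\phi)|E_h^s|^p\,\d z\le\int(1-\phi)A^s(\xi)\cdot\xi\,\d z.
\]
This excludes concentration at $\partial Q$, for every order. By Lemma~\ref{lem:divcurl}, we have $J_h^s\cdot(E_h^r-\xi)\to0$ in $\mathcal D'(Q)$ for $r\le s$. Letting $\phi\uparrow1$, we obtain~\eqref{eq:triangular}.
\end{proof}

We compare the orders by means of the pseudometric
\[
d(r,s)=d_\xi(r,s)\coloneqq\limsup_h\|E_h^r-E_h^s\|_{L^p}.
\]
By~\eqref{eq:bounds} and weak lower semicontinuity,
\begin{equation}\label{eq:lsc}
\|A^r(\xi)-A^s(\xi)\|_{L^{p'}}\le C_1\liminf_h\|E_h^r-E_h^s\|_{L^p}^{\frac1{p-1}}.
\end{equation}

\begin{lemma}\label{lem:cea}
The following estimates hold.
\begin{itemize}
\item[(i)] If $r\le\sigma\le s$, then $\lambda\,d(r,\sigma)^{p-1}\le C_1d(r,s)^{\frac1{p-1}}$.
\item[(ii)] Let $s_1<\dots<s_N$. If $0<\varepsilon\le\lim_h\|E_h^{s_i}-E_h^{s_j}\|_{L^p}\le R$ for all $i\ne j$, then
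\[
\log_2N\le1+\Big(\frac{2C_1R^{p'}}{\lambda\varepsilon^p}\Big)^p.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By (M2) and~\eqref{eq:triangular},
\[
\lambda\|E_h^\sigma-E_h^r\|_{L^p}^p\le\int(J_h^\sigma-J_h^r)\cdot(E_h^\sigma-E_h^r)\,\d z=\int(J_h^s-J_h^r)\cdot(E_h^\sigma-E_h^r)\,\d z+o(1).
\]
Assertion (i) then follows from~\eqref{eq:bounds}.

For (ii), write $E^j$ and $J^j$ for the correctors of order $s_j$. If $l\le i<j$, then~\eqref{eq:triangular} and (M2) give
\begin{equation}\label{eq:separation}
\int(J^N-J^i)\cdot(E^j-E^l)\,\d z=\int(J^j-J^i)\cdot(E^j-E^i)\,\d z+o(1)\ge\lambda\varepsilon^p+o(1).
\end{equation}
Let $m$ be the integer part of $\log_2N$. For a dyadic block $I$ of $\{1,\dots,2^m\}$, let $a_I$ be the average of $E^j-E^1$ over $j\in I$. Let $I'$ and $I''$ be the lower and the upper half of $I$. We average~\eqref{eq:separation} over $l\in I'$ and $j\in I''$, with $i=\max I'$. By~\eqref{eq:bounds}, we obtain
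\[
\|a_{I''}-a_{I'}\|_{L^p}\ge\delta+o(1),\qquad\delta\coloneqq\frac{\lambda\varepsilon^p}{C_1R^{1/(p-1)}}.
\]
Clarkson's inequality now yields
\[
\|a_I\|_{L^p}^p\le\tfrac12\|a_{I'}\|_{L^p}^p+\tfrac12\|a_{I''}\|_{L^p}^p-(\delta/2)^p+o(1).
\]
Iterating over the $m$ dyadic levels gives $0\le R^p-m(\delta/2)^p$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:oscillations}
Let $r_1<s_1\le r_2<s_2\le\dots\le r_N<s_N$, and assume that
\[
\liminf_h\|E_h^{r_i}-E_h^{s_i}\|_{L^p}\ge\varepsilon>0\quad\text{for every }i.
\]
Then $N\le N(\varepsilon)$, where $N(\varepsilon)$ does not depend on the orders. If $p=2$, one can take $N(\varepsilon)=C\varepsilon^{-q_0}$, with $q_0$ depending only on $\lambda$ and $\Lambda$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that all the relevant upper limits are limits. For $i<j$ we have $r_i<s_i\le r_j$, so Lemma~\ref{lem:cea}(i) gives $d(r_i,r_j)\ge c\,\varepsilon^{(p-1)^2}$. Since $d\le2C_0$, the first assertion follows from Lemma~\ref{lem:cea}(ii).

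If $p=2$, the bound in Lemma~\ref{lem:cea}(ii) depends only on $R/\varepsilon$, $\lambda$, and $\Lambda$. So every subset of $\{r_1,\dots,r_N\}$ of $d$-diameter at most $R$ has at most $N_0=N_0(\lambda,\Lambda)$ points at mutual distance at least $R/4$. It is therefore covered by $N_0$ sets of diameter at most $R/2$. Iterating until the diameters are smaller than $c\,\varepsilon$, we get the second assertion with $q_0=\log_2N_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:fixed} and a diagonal argument, we may assume that $A_h$ $H_s$-converges for every rational $s\in(0,1]$. We may also assume that $d_\xi(r,s)$ is a limit for all rational $r,s$ and all $\xi\in\Q^n$. For $\sigma\in(0,1)$ set
\[
\omega_\xi(\sigma)\coloneqq\inf\{d_\xi(r,s):r<\sigma<s,\ r,s\in\Q\cap(0,1]\}.
\]
By Lemma~\ref{lem:oscillations}, each set $\{\omega_\xi\ge\varepsilon\}$ is finite. Hence
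\[
\Sigma\coloneqq\bigcup_{\xi\in\Q^n}\{\omega_\xi>0\}
\]
is countable. Extracting once more, we have convergence for all orders in $\Sigma$ as well.

Let $\sigma\in(0,1)\setminus\Sigma$ and $\xi\in\Q^n$. Choose rational numbers $r_m<\sigma<s_m$ with $d_\xi(r_m,s_m)\to0$. Suppose that a further subsequence $H_\sigma$-converges to some $\widehat A$. By Lemma~\ref{lem:cea}(i) and~\eqref{eq:lsc}, we have $A^{r_m}(\xi)\to\widehat A(\xi)$ in $L^{p'}$ as $m\to\infty$. So $\widehat A$ does not depend on that subsequence, and (i) follows from Theorem~\ref{thm:fixed}.

The same estimates show that the oscillation of $s\mapsto A^s(\xi)$ on $[r_m,s_m]$ tends to $0$. This proves continuity at $\sigma$ for $\xi\in\Q^n$, and then for all $\xi$ by~\eqref{eq:growth}. For later use, we record that they also give
\begin{equation}\label{eq:right}
\lim_{m\to\infty}\limsup_h\|J_h^{s_m,\xi}-J_h^{\sigma,\xi}\|_{L^{p'}}=0\quad\text{for }\sigma\in(0,1)\setminus\Sigma\text{ and }\xi\in\Q^n.
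\end{equation}

Finally, fix $\xi\in\R^n$ and $\varepsilon>0$. By~\eqref{eq:lsc} and Lemma~\ref{lem:oscillations}, there is a bound on the number of non-overlapping intervals $[r,s]$ with $\|A^r(\xi)-A^s(\xi)\|_{L^{p'}}\ge\varepsilon$. By Cauchy's criterion, the one-sided limits exist. If $p=2$ the bound is $C\varepsilon^{-q_0}$, so the $q$-variation is finite for $q>\max\{q_0,1\}$.
\end{proof}

\section{Conservative maps and \texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:conservative}

A map $A$ is \emph{conservative} if $A(z,\cdot)$ is the gradient of
\[
\varphi_A(z,\xi)\coloneqq\int_0^1A(z,\theta\xi)\cdot\xi\,\d\theta
\]
for a.e.\ $z$. In this case $\varphi_A(z,\cdot)$ is convex and $0\le\varphi_A(z,\xi)\le A(z,\xi)\cdot\xi$. The associated energy is
\[
F^s_A(u)\coloneqq\int_{Q_\infty}\varphi_A(z,\nabla^su)\,\d z\quad\text{for }u\in W^s.
\]

\begin{theorem}\label{thm:conservative}
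Let $A_0$ and $A_h\in\M$ be conservative. Consider the subsequence, the maps $A^s$, and the set $\Sigma$ constructed in the proof of Theorem~\ref{thm:all}. For every $s\in(0,1)\setminus\Sigma$:
\begin{itemize}
\item[(i)] $A^s$ is conservative;
\item[(ii)] $\varphi_{A^r}\ge\varphi_{A^s}$ for all $r\in(0,s)\setminus\Sigma$;
\item[(iii)] $F^s_{A_h}$ $\Gamma$-converges to $F^s_{A^s}$, sequentially in the weak topology of $W^s$.
\end{itemize}
\end{theorem}

\begin{proof}
We write $\varphi_h\coloneqq\varphi_{A_h}$ and $\varphi\coloneqq\varphi_{A^s}$. For $\xi\in\Q^n$, we denote by $(E_h^\xi,J_h^\xi)$ the correctors of order $s$.

{\bf Step 1.} Let $(E_h,J_h)$ be $s$-admissible in $Q$, possibly along a subsequence, with limit $(E,J)$. Lemma~\ref{lem:divcurl}(ii) applies to the product of $E_h$ with any corrector flux of order larger than $s$. In view of~\eqref{eq:right}, we obtain the first of the following convergences. The second one then follows from Lemma~\ref{lem:divcurl}(i):
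\begin{equation}\label{eq:full}
E_h\cdot J_h^\xi\to E\cdot A^s(\xi),\qquad J_h\cdot E_h^\xi\to J\cdot\xi\qquad\text{in }\mathcal D'(Q).
\end{equation}

{\bf Step 2.} We have $0\le\varphi_h(E_h^\xi)\le J_h^\xi\cdot E_h^\xi$. So, along a subsequence, $\varphi_h(E_h^\xi)$ converges in $\mathcal D'(Q)$ to a function $e_\xi\in L^1(Q)$ for every $\xi\in\Q^n$, and $e_0=0$. By convexity, for every field $E_h$,
\begin{equation}\label{eq:convexity}
\varphi_h(E_h)\ge\varphi_h(E_h^\xi)+J_h^\xi\cdot(E_h-E_h^\xi).
\end{equation}
Taking $E_h=E_h^\eta$ and using~\eqref{eq:full}, we get
\[
e_\eta\ge e_\xi+A^s(\xi)\cdot(\eta-\xi)\quad\text{a.e.\ in $Q$, for all }\xi,\eta\in\Q^n.
\]
We apply this inequality in both directions along finer and finer subdivisions of a segment, and we obtain
\[
e_\eta-e_\xi=\int_0^1A^s(\xi+\theta(\eta-\xi))\cdot(\eta-\xi)\,\d\theta.
\]
Hence $e_\xi=\varphi(\xi)$ and, by continuity, $A^s=\nabla_\xi\varphi$. This proves (i). It also shows that $\varphi_h(E_h^\xi)\to\varphi(\xi)$ without further extraction. Taking $E_h=E_h^{r,\xi}$ in~\eqref{eq:convexity} and using Lemma~\ref{lem:divcurl}, we obtain (ii).

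{\bf Step 3: $\Gamma$-liminf inequality.} Let $u_h\wto u$ in $W^s$. By the Hahn--Banach theorem, $\partial_tu_h=\div^sJ_h$ with $(J_h)_h$ bounded in $L^{p'}(Q_\infty;\R^n)$. Every subsequence has a further subsequence along which $(\nabla^su_h,J_h)$ is $s$-admissible, by Lemma~\ref{lem:solutions}, and $\varphi_h(\nabla^su_h)$ converges weakly* to a measure on $Q$.

By~\eqref{eq:full} and~\eqref{eq:convexity}, the density of the absolutely continuous part of this measure is at least
\[
\sup_{\xi\in\Q^n}\big[\varphi(\xi)+A^s(\xi)\cdot(\nabla^su-\xi)\big]=\varphi(\nabla^su).
\]
Outside $Q$ the integrand is fixed and convex. Therefore $F^s_{A^s}(u)\le\liminf_hF^s_{A_h}(u_h)$.

{\bf Step 4: $\Gamma$-limsup inequality.} Given $u\in W^s$, let $u_h$ solve~\eqref{eq:problem} for $A_h$, with $G=0$, $f=\partial_tu-\div^sA^s(\nabla^su)$, and $u_0=u(0)$. Then $u_h\wto u$ in $W^s$ and $J_h\coloneqq A_h(\nabla^su_h)\wto J\coloneqq A^s(\nabla^su)$. Since $u_h(T)\wto u(T)$ in $L^2(\Omega)$, identity~\eqref{eq:energy} gives
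\[
\limsup_h\int_{Q_\infty}J_h\cdot\nabla^su_h\,\d z\le\int_{Q_\infty}J\cdot\nabla^su\,\d z.
\]
The convex conjugates are nonnegative and satisfy $\varphi_h^*(J_h)\ge J_h\cdot E_h^\xi-\varphi_h(E_h^\xi)$ in $Q$. Arguing as in Step~3, with the second convergence in~\eqref{eq:full}, we get
\[
\liminf_h\int_{Q_\infty}\varphi_h^*(J_h)\,\d z\ge\int_{Q_\infty}\varphi^*(J)\,\d z.
\]
Since $\varphi_h(\nabla^su_h)=J_h\cdot\nabla^su_h-\varphi_h^*(J_h)$, and the same identity holds in the limit, we conclude that $\limsup_hF^s_{A_h}(u_h)\le F^s_{A^s}(u)$.
\end{proof}

\section{Time-independent and periodic media}\label{sec:periodic}

We first show that the order plays no role when the maps do not depend on time. For linear equations, a result of this type is proved in~\cite{BBCEJW}.

\begin{proposition}\label{prop:autonomous}
Let $A_h,A\in\M$ be independent of $t$. Assume that $A_h$ $H$-converges to $A$ in the local elliptic sense: for every $g\in W^{-1,p'}(\Omega)$, the solutions $w_h\in W^{1,p}_0(\Omega)$ of $-\div A_h(\nabla w_h)=g$ and their momenta converge weakly to those for $A$. Then $A_h$ $H_s$-converges to $A$ for every $s\in(0,1]$.
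\end{proposition}

\begin{proof}
Let $w\in C_c^\infty(\Omega)$ and $g=-\div A(\nabla w)$. Since $\nabla w$ can be any constant on a given compact subset of $\Omega$, by Corollary~\ref{cor:properties}(b) it suffices to show that $(\nabla w_h,A_h(\nabla w_h))$ is $s$-admissible.

Given $\phi$, let $u_h\coloneqq\D^{1-s}(\phi(w_h-w))$. Condition (A1) follows from Lemma~\ref{lem:calculus}(ii)--(iii), and $\partial_tu_h$ is bounded in $L^{p'}$. The field $j_h\coloneqq A_h(\nabla w_h)-A(\nabla w)$ is divergence-free, so
\[
\div^s(\phi j_h)=\D^{s-1}(\nabla\phi\cdot j_h)+(\div^s-\D^{s-1}\div)(\phi j_h).
\]
This is bounded in $L^{p'}$ by the adjoint form of Lemma~\ref{lem:calculus}(ii), and (A2) follows.
\end{proof}

Now let $A(y,\tau,\xi)$ satisfy (M1)--(M3). Assume that it is periodic in $\tau$, and periodic in $y$ with respect to some lattice of $\R^n$. Let $Y$ be the corresponding space-time torus, and let $\langle\cdot\rangle$ denote the mean over $Y$. Given $\sigma\in(0,1]$ and $\varepsilon_h\downarrow0$, we set
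\begin{equation}\label{eq:periodic}
A_h(x,t,\xi)\coloneqq A\Big(\frac x{\varepsilon_h},\frac t{\varepsilon_h^{2\sigma}},\xi\Big).
\end{equation}
The \emph{cell problem} of order $s$ asks for a periodic function $\chi$, with zero mean in $y$, such that $E\coloneqq\xi+\nabla^s_y\chi$ belongs to $L^p(Y;\R^n)$ and $J\coloneqq A(\cdot,E)$ satisfies
\begin{equation}\label{eq:cell}
\begin{cases}
\div^s_yJ=0&\text{if }s>\sigma,\\
\partial_\tau\chi=\div^s_yJ&\text{if }s=\sigma,\\
\partial_\tau\chi=0\ \text{ and }\ \div^s_y\int J\,\d\tau=0&\text{if }s<\sigma.
\end{cases}
\end{equation}
These problems are solvable by the theory of monotone operators and of their time-periodic solutions; see~\cite[Chapters~2 and~3]{Lions}. In terms of Fourier coefficients, we have $\langle E\rangle=\xi$ and $\widehat E(k,\omega)\in\C k$ for $(k,\omega)\ne0$. Moreover, for $k\ne0$,
\begin{equation}\label{eq:fourier}
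\begin{cases}
k\cdot\widehat J=0&\text{if }s>\sigma\text{ or }\omega=0,\\
i\omega\,k\cdot\widehat E+|k|^{2s}k\cdot\widehat J=0&\text{if }s=\sigma,\\
\widehat E=0&\text{if }s<\sigma\text{ and }\omega\ne0.
\end{cases}
\end{equation}
For $s\ne\sigma$ these are the relations of the classical local cell problems.

\begin{theorem}\label{thm:periodic}
For every $s\in(0,1]$, the maps~\eqref{eq:periodic} $H_s$-converge to the map $A^s(\xi)=\langle J\rangle$, where $J$ is given by the cell problem of order $s$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:properties}(b), it suffices to show that the pair $(E,J)$, evaluated at $(x/\varepsilon_h,t/\varepsilon_h^{2\sigma})$, is $s$-admissible. The Fejér means of $(E,J)$ converge in $L^p\times L^{p'}$ and satisfy~\eqref{eq:fourier}. So it is enough to consider a single mode
\[
(\widehat E\mathbf e_h,\widehat J\mathbf e_h),\qquad\mathbf e_h\coloneqq e^{i(k_h\cdot x+\omega_ht)},\qquad k_h\coloneqq\frac k{\varepsilon_h},\qquad\omega_h\coloneqq\frac\omega{\varepsilon_h^{2\sigma}},
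\]
with $(k,\omega)\ne0$. If $k=0$, then $\widehat E=0$ and we can take $u_h=0$.

Let $k\ne0$. We claim that there are $\widehat E_h\in\C k$ and $\widehat J_h\in\C^n$, converging to $\widehat E$ and $\widehat J$, such that
\[
i\omega_hk\cdot\widehat E_h+|k_h|^{2s}k\cdot\widehat J_h=0.
\]
No change is needed if $s=\sigma$ or $\omega=0$. If $s>\sigma$, then $\omega_h|k_h|^{-2s}\to0$ and we adjust $\widehat J$. If $s<\sigma$ and $\omega\ne0$, then $|k_h|^{2s}/\omega_h\to0$ and we adjust $\widehat E$.

The function $U_h\coloneqq-i|k_h|^{-s-1}(k_h\cdot\widehat E_h)\mathbf e_h$ tends to $0$ uniformly and satisfies
\[
\nabla^sU_h=\widehat E_h\mathbf e_h,\qquad\partial_tU_h=\div^s(\widehat J_h\mathbf e_h).
\]
By the $L^\infty$ bound in Lemma~\ref{lem:calculus}(i), the functions $u_h\coloneqq\phi U_h$ satisfy (A1) and (A2), with $f_h=\div^s(\phi(\widehat J_h-\widehat J)\mathbf e_h)$.
\end{proof}

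\begin{corollary}\label{cor:inequivalent}
Let $n\ge1$, $p=2$, and $r,s\in(0,1]$ with $r\ne s$. There is a sequence of scalar, uniformly elliptic coefficients that $H_r$-converges but does not $H_s$-converge.
\end{corollary}

\begin{proof}
Choose $\sigma$ strictly between $r$ and $s$. Let $A(y,\tau,\xi)=a(y_1+\tau)\xi$, where $a$ is smooth, positive, periodic, and not constant. By Theorem~\ref{thm:periodic}, the effective coefficient in the direction $y_1$ is the arithmetic mean of $a$ for the smaller order, and the harmonic mean for the larger one.

If $r<s$, we alternate this sequence with the constant sequence $\langle a\rangle$. If $r>s$, we alternate it with the time-independent sequence $a(x_1/\varepsilon_h)$.
\end{proof}

\section{Characterisation of the limits in the linear case}\label{sec:linear}

In this section $p=2$. For $L\ge1$, let $\mathcal C_L$ be the set of real $n\times n$ matrices such that
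\[
B\xi\cdot\xi\ge L^{-1}\max\{|\xi|^2,|B\xi|^2\}\quad\text{for all }\xi\in\R^n.
\]
The measurable fields with values in $\mathcal C_L$ are the linear elements of $\M_Q(2,L^{-1},L^{1/2})$.

\begin{definition}
Let $S\subset(0,1]$. A family of constant matrices $(B^s)_{s\in S}$ is \emph{attainable} if there are $L\ge1$ and measurable fields $B_h\colon Q\to\mathcal C_L$ that $H_s$-converge to $B^s$ for every $s\in S$. It is \emph{symmetrically attainable} if the fields $B_h$ can be chosen symmetric.
\end{definition}

We write $B_\sym$ and $B_\skw$ for the symmetric and skew parts of $B$. The superscripts $s-$ and $s+$ denote one-sided limits.

\begin{theorem}\label{thm:symmetric}
Let $n\ge3$. A family $(B^s)_{s\in(0,1]}$ is symmetrically attainable if and only if the following conditions hold.
\begin{itemize}
\item[(a)] The function $s\mapsto B^s_\sym$ is bounded and non-increasing.
\item[(b)] There is $c>0$ such that $B^1_\sym\ge cI$ and, setting $B^{1+}_\sym\coloneqq cI$,
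\[
|B^s_\skw\eta\cdot\zeta|^2\le\big[(B^{s-}_\sym-B^s_\sym)\zeta\cdot\zeta\big]\,\big[(B^s_\sym-B^{s+}_\sym)\eta\cdot\eta\big]
\]
for all $s\in(0,1]$ and $\zeta,\eta\in\R^n$.
\end{itemize}
These conditions are necessary in every dimension. For $n=2$ they are sufficient when all the $B^s$ are symmetric.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $n\ge2$ and let $S\subset(0,1]$ be countable. A family $(B^s)_{s\in S}$ is attainable if and only if it has finite $q$-variation for some $q<\infty$ and there is $c>0$ such that $B^s_\sym\ge cI$ for all $s\in S$.
\end{theorem}

\begin{remark}
For $n\ge2$, the family $B^s=(2-s)I$ is symmetrically attainable, so all the orders may give different limits. For $n\ge3$, every countable subset of $(0,1)$ is the set of orders at which some symmetric sequence has a non-symmetric limit. Thus nothing more than countability can be said about the set $\Sigma$ in Theorem~\ref{thm:conservative}.
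\end{remark}

\subsection{Building blocks}

Let $S$ be countable. We denote by $\mathcal R_L$ the set of families on $S$ attained by fields with values in $\mathcal C_L$, and by $\mathcal R_L^\sym$ the set of those attained by symmetric such fields.

\begin{lemma}\label{lem:closure}
The sets $\mathcal R_L$ and $\mathcal R_L^\sym$ are convex and closed under pointwise limits. They are also closed under lamination, performed for each $s$ with the same direction $e$ and the same volume fractions.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:properties}(a), convergence for all $s\in S$ is metrisable, so we may use diagonal sequences. Constant matrices that converge also $H_s$-converge, which gives closedness.

Let $B_1^s,\dots,B_M^s$ be families in one of the two sets, and let $\theta_1,\dots,\theta_M$ be volume fractions. Let $C^s_m(z)$ be $\frac1m$-periodic in $t$ (respectively, in $e\cdot x$), and equal to $B_j^s$ on an interval of relative length $\theta_j$ of each period. We glue the sequences attaining the families $B_j^s$ along these layers. By Theorem~\ref{thm:fixed} and Corollary~\ref{cor:properties}(c), the resulting sequence $H_s$-converges to $C^s_m$ for all $s\in S$.

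As $m\to\infty$, Theorem~\ref{thm:periodic} shows that $C_m^s$ $H_s$-converges to $\sum_j\theta_jB_j^s$ (respectively, to the classical laminate). Indeed, the constant field $E=\xi$ (respectively, the laminate corrector) satisfies~\eqref{eq:fourier} for every order.
\end{proof}

We need one explicit laminate. Let $e$ and $\nu$ be orthonormal, and let $R\coloneqq\nu\otimes e-e\otimes\nu$. Consider the phases $cI+(a_j-c)e\otimes e+\rho_jR$, laminated in the direction $e$ with fractions $\theta_j$. Since $E\cdot\nu$ and $J\cdot e$ are constant, the effective matrix is
\begin{equation}\label{eq:laminate}
cI+(a-c)e\otimes e+\bar\rho R+\frac1a\sum_j\pi_j(\rho_j-\bar\rho)^2\,\nu\otimes\nu,
\end{equation}
where $1/a=\sum_j\theta_j/a_j$, $\pi_j=a\theta_j/a_j$, and $\bar\rho=\sum_j\pi_j\rho_j$.

\begin{lemma}\label{lem:waves}
Let $\sigma\in(0,1]$ and let $\kappa_0\in\C$ satisfy $|\kappa_0-\frac12|=\frac12$. Define
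\[
\kappa(s)\coloneqq1\ \text{ for }s<\sigma,\qquad\kappa(\sigma)\coloneqq\kappa_0,\qquad\kappa(s)\coloneqq0\ \text{ for }s>\sigma.
\]
Let $B$ be symmetric and positive definite, let $\nu\in\R^n$ be a unit vector with $B\nu=c\nu$, and let $v\in\C^n$ satisfy $\nu\cdot v=0$. Then
\[
B+\Re(\kappa(s)vv^*)\in\mathcal R_L^\sym,\qquad B+\Re((1-\kappa(s))vv^*)\in\mathcal R_L,
\]
where $L$ depends only on upper bounds for $|v|$, $|B|$, and $|B^{-1}|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closure}, we may assume that $\kappa_0\notin\{0,1\}$. Then $\kappa_0=\omega/(\omega+ic)$ for some real $\omega\ne0$. Let $\theta\coloneqq\nu\cdot y+\omega\tau$ and $m\coloneqq\sqrt{2/c}\,\Re(ve^{i\theta})$. Consider the periodic fields
\[
B_+\coloneqq(I+m\otimes\nu)B(I+\nu\otimes m),\qquad B_-\coloneqq B+c(m\otimes\nu-\nu\otimes m).
\]
They are uniformly elliptic because $m\cdot\nu=0$, and $B_+$ is symmetric. Let
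\[
E_\pm\coloneqq\xi+g_\pm\nu,\qquad g_\pm\coloneqq\mp\sqrt{2/c}\,\Re\big((1-\overline{\kappa(s)})(v\cdot\xi)e^{i\theta}\big),\qquad J_\pm\coloneqq B_\pm E_\pm.
\]
Then
\[
J_\pm\cdot\nu=c(\xi\cdot\nu+g_\pm\pm m\cdot\xi)=c\,\xi\cdot\nu\pm\sqrt{2c}\,\Re\big(\overline{\kappa(s)}(v\cdot\xi)e^{i\theta}\big).
\]
All the frequencies involved are multiples of $(\nu,\omega)$. Relations~\eqref{eq:fourier} hold for $s>\sigma$ because $J_\pm\cdot\nu$ is constant, and for $s<\sigma$ because $g_\pm=0$. For $s=\sigma$ they reduce to $i\omega(1-\bar\kappa_0)=c\bar\kappa_0$, which holds by the choice of $\omega$. Finally,
\begin{align*}
\langle J_+\rangle&=B\xi+c\langle(g_++m\cdot\xi)m\rangle=B\xi+\Re(\kappa(s)vv^*)\xi,\\
\langle J_-\rangle&=B\xi+c\langle g_-m\rangle=B\xi+\Re((1-\kappa(s))vv^*)\xi.
\end{align*}
The conclusion follows from Theorem~\ref{thm:periodic}.
\end{proof}

\subsection{Symmetric coefficients}

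\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
{\bf Step 1: necessity.} Let $B_h\colon Q\to\mathcal C_L$ be symmetric, and assume that it converges for the orders $s_1<\dots<s_m$. In this step the limits $B^{s_j}$ may depend on $z$. Given vectors $\zeta_0=0,\zeta_1,\dots,\zeta_m$, let $(E_h^j,J_h^j)$ be the correctors of order $s_j$ for $\xi=\zeta_j-\zeta_{j-1}$. Set $Z_h\coloneqq\sum_jE_h^j$, so that $Z_h\wto\zeta_m$. By symmetry,
\[
L^{-1}|Z_h|^2\le B_hZ_h\cdot Z_h=\sum_jJ_h^j\cdot E_h^j+2\sum_{i<j}J_h^j\cdot E_h^i.
\]
Every product on the right is covered by Lemma~\ref{lem:divcurl}. Hence, a.e.\ in $Q$,
\begin{equation}\label{eq:passive}
\sum_{j=1}^mB^{s_j}(\zeta_j-\zeta_{j-1})\cdot(\zeta_j+\zeta_{j-1})\ge L^{-1}|\zeta_m|^2.
\end{equation}
Take three orders $r<s<s'$ and $(\zeta_1,\zeta_2,\zeta_3)=(\zeta,\eta,0)$. We obtain
\begin{equation}\label{eq:three}
(B^r_\sym-B^s_\sym)\zeta\cdot\zeta+2B^s_\skw\eta\cdot\zeta+(B^s_\sym-B^{s'}_\sym)\eta\cdot\eta\ge0.
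\end{equation}
With $m=2$ and $(\zeta_1,\zeta_2)=(\zeta,\eta)$, we get the same inequality with $L^{-1}I$ in place of $B^{s'}_\sym$. Taking $\eta=0$ gives monotonicity, and the limits are bounded because they lie in $\mathcal C_L$. Letting $r\uparrow s$ and $s'\downarrow s$ gives (b), with $c=L^{-1}$.

{\bf Step 2: interpolation at finitely many orders.} Assume (a) and (b). Let $S$ be a countable dense subset of $(0,1]$ containing $1$ and all the discontinuity points of $B_\sym^s$. Fix $\sigma_1<\dots<\sigma_m$ in $S$, and set
\[
P_j\coloneqq B^{\sigma_j-}_\sym,\qquad P_{m+1}\coloneqq cI,\qquad D_j\coloneqq P_j-P_{j+1},\qquad Y_j\coloneqq2B^{\sigma_j}-P_j-P_{j+1}.
\]
Since $P_{j+1}\le B^{\sigma_j+}_\sym$, condition (b) implies that
\[
(P_j-B^{\sigma_j}_\sym)\zeta\cdot\zeta+2B^{\sigma_j}_\skw\eta\cdot\zeta+(B^{\sigma_j}_\sym-P_{j+1})\eta\cdot\eta\ge0.
\]
With $\zeta=a-b$ and $\eta=a+b$, this reads $D_ja\cdot a+D_jb\cdot b+2Y_jb\cdot a\ge0$. Hence $Y_j=D_j^{1/2}U_jD_j^{1/2}$ for a real matrix $U_j$ of operator norm at most $1$. Equivalently,
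\[
B^{\sigma_j}-P_{j+1}=D_j^{1/2}\,\frac{I+U_j}2\,D_j^{1/2}.
\]
By the singular value decomposition, $U_j$ is a convex combination of orthogonal matrices. We diagonalise these over $\C$. This gives finitely many vectors $v_{jl}\in\C^n$ and numbers $\kappa_{jl}$, with $|\kappa_{jl}-\frac12|=\frac12$, such that
\[
D_j=\sum_l\Re(v_{jl}v_{jl}^*),\qquad B^{\sigma_j}-P_{j+1}=\sum_l\Re(\kappa_{jl}v_{jl}v_{jl}^*).
\]
If $B^{\sigma_j}$ is symmetric, so is $U_j$, and the vectors $v_{jl}$ can be taken real.

Let $\kappa_{jl}(s)$ be the function of Lemma~\ref{lem:waves} with $\sigma=\sigma_j$ and $\kappa_0=\kappa_{jl}$. The family
\begin{equation}\label{eq:interpolant}
cI+\sum_{j,l}\Re(\kappa_{jl}(s)v_{jl}v_{jl}^*)
\end{equation}
coincides with $B^s$ at $\sigma_1,\dots,\sigma_m$. Moreover,
\[
M\coloneqq\sum_{j,l}|v_{jl}|^2=\operatorname{tr}(P_1-cI)\le\sup_s\operatorname{tr}B^s.
\]
If $M=0$, the family is constant. Otherwise it is a convex combination, with weights $|v_{jl}|^2/M$, of families $cI+\Re(\kappa(s)vv^*)$ with $|v|^2=M$. Each such $v$ is orthogonal to a real unit vector if $n\ge3$, or if $n=2$ and $v$ is real. By Lemmas~\ref{lem:closure} and~\ref{lem:waves}, the family~\eqref{eq:interpolant} belongs to $\mathcal R_L^\sym$, with $L$ independent of $\sigma_1,\dots,\sigma_m$.

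{\bf Step 3: all orders.} Exhausting $S$ and using closedness, we find symmetric fields $B_h$ that $H_s$-converge to $B^s$ for all $s\in S$. Let $\sigma\notin S$. Then $B^s_\sym$ is continuous at $\sigma$, and $B^\sigma$ is symmetric by (b).

Let $\widehat B(z)$ be the $H_\sigma$-limit of any convergent subsequence. It satisfies~\eqref{eq:three} in place of $B^s$, for all $r<\sigma<s'$ in $S$. Letting $r,s'\to\sigma$, we get first $\widehat B_\sym=B^\sigma$ and then $\widehat B_\skw=0$. By Theorem~\ref{thm:fixed}, the whole sequence $H_\sigma$-converges to $B^\sigma$.
\end{proof}

\subsection{General coefficients}

Here $S$ is countable, and \emph{interval} means an order-convex subset of $S$. A \emph{switch} is a function that is constant on an initial segment of $S$ and constant on its complement.

For $\ell\ge2$, let $\mathcal G_\ell$ be the smallest set of positive functions on $S$ that contains the switches with values in $[1/\ell,\ell]$ and is closed under weighted arithmetic means, weighted harmonic means, and pointwise limits. The union $\mathcal G\coloneqq\bigcup_\ell\mathcal G_\ell$ is closed under positive multiples, under sums, and under the parallel sum
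\[
b\parallel w\coloneqq\frac{bw}{b+w}.
\]

\begin{lemma}\label{lem:scalar}
If $\inf b>0$ and $\Var_qb<\infty$ for some $q<\infty$, then $b\in\mathcal G$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\vartheta\coloneqq(\ell/(\ell+2))^2$. We claim that, for every integer $m\ge0$ and all disjoint intervals $I_i$, possibly empty,
\begin{equation}\label{eq:steps}
1+\sum_{i=1}^{2^m}t_i\mathbf 1_{I_i}\in\mathcal G_\ell\quad\text{whenever }|t_i|\le\frac{\vartheta^m}4.
\end{equation}
For $m=0$, write $I_1=H\setminus H'$ with initial segments $H'\subset H$, and average the switches $1+2t_1\mathbf 1_H$ and $1-2t_1\mathbf 1_{H'}$.

Let $m\ge1$, and let $b$ be the function in~\eqref{eq:steps}. Choose an initial segment $H$ that contains half of the intervals and is disjoint from the others. The function
\[
\Psi(x)\coloneqq(x\parallel\ell)+(1\parallel\ell^{-1})
\]
satisfies $\Psi(1)=1$ and $\Psi'\ge\vartheta$ on $[0,2]$. Define $b_1\coloneqq\Psi^{-1}(b)$ on $H$ and $b_1\coloneqq1$ elsewhere. Define $b_2$ in the same way, with $S\setminus H$ in place of $H$. By induction, $b_1,b_2\in\mathcal G_\ell$. Let $w$ be the switch equal to $\ell$ on $H$ and to $1/\ell$ elsewhere. Then
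\[
b=(b_1\parallel w)+(b_2\parallel w^{-1})
\]
is the arithmetic mean of two harmonic means. So $b\in\mathcal G_\ell$, with the same $\ell$.

{\bf Step 2.} Set $[f]\coloneqq\sup|f|+\Var_qf$. We claim that there is $\eta_q>0$ such that $1+f\in\mathcal G$ whenever $0<[f]\le\eta_q$.

Let $\Theta(s)$ be the $q$-th power of the $q$-variation of $f$ on $S\cap(0,s]$. Then $|f(s)-f(r)|^q\le\Theta(s)-\Theta(r)$ for $r<s$. For $m\ge0$, the sets
\[
\{j\le2^m[f]^{-q}\Theta<j+1\},\qquad j=0,\dots,2^m,
\]
are intervals, and they form nested partitions of $S$. Let $g_m$ be constant on each of them and equal to one of the values of $f$ there. Then $|f-g_m|\le2^{-m/q}[f]$.

Hence $f=\sum_mf_m$, where $f_0\coloneqq g_0$ and $f_m\coloneqq g_m-g_{m-1}$. Each $f_m$ is a step function with at most $2^{m+1}$ pieces, and $|f_m|\le3\cdot2^{-m/q}[f]$. Choose $\ell$ so large that $\vartheta>2^{-1/q}$, and set
\[
\theta_m\coloneqq12\cdot2^{-m/q}\vartheta^{-m-1}[f].
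\]
By~\eqref{eq:steps}, we have $1+f_m/\theta_m\in\mathcal G_\ell$. If $\eta_q$ is small, then $\sum_m\theta_m\le1$. The claim follows by convexity and closedness.

{\bf Step 3.} Using the level sets of the function $\Theta$ associated with $b$, we split $S$ into finitely many intervals $I_1,\dots,I_M$ on which the $q$-variation of $b$ is as small as we wish. So we can find $\beta_j>0$ with
\[
[(b/\beta_j-1)\mathbf 1_{I_j}]\le\eta_q/2.
\]
For large $\ell$, let $w_j$ be equal to $\ell$ on $I_j$ and to $\ell'\coloneqq2/(\ell+\ell^{-1})$ elsewhere. This function is the harmonic mean of two switches. Define $b_j\coloneqq\beta_j$ outside $I_j$, and define $b_j$ on $I_j$ by
\[
b_j\parallel\ell=b-\sum_{i\ne j}(\beta_i\parallel\ell').
\]
On $I_j$ we then have $b_j=\Phi_j(b)$, where $\Phi_j$ tends to the identity in $C^1([\inf b,\sup b])$ as $\ell\to\infty$. Thus $[b_j/\beta_j-1]\le\eta_q$ for large $\ell$, and $b_j\in\mathcal G$ by Step~2. By construction $b=\sum_j(b_j\parallel w_j)$, so $b\in\mathcal G$.
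\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Necessity follows from Theorem~\ref{thm:all}. We prove sufficiency in three steps. Recall that Lipschitz functions preserve the finiteness of the $q$-variation.

{\bf Step 1: one varying eigenvalue.} Fix $c'>0$, a unit vector $e$, and $\ell\ge2$. Consider the functions $b$ such that
\[
c'I+(b(s)-c')e\otimes e\in\mathcal R_L.
\]
For $L$ large, they include all the switches with values in $[1/\ell,\ell]$. This follows from Lemma~\ref{lem:waves}, with $v$ parallel to $e$, $\nu\perp e$, and $\kappa_0\in\{0,1\}$. By Lemma~\ref{lem:closure} and~\eqref{eq:laminate}, this set of functions is closed under both means and under limits, so it contains $\mathcal G_\ell$. By Lemma~\ref{lem:scalar}, the family above is attainable whenever $\inf b>0$ and $\Var_qb<\infty$.

{\bf Step 2: symmetric families.} Let all the $B^s$ be symmetric. The matrices $B^s-\frac c2I$ lie in a compact set of positive definite matrices. On such a set, by Nash's decomposition~\cite{Nash}, every matrix $P$ can be written as
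\[
P=\sum_{j=1}^N\gamma_j(P)\,e_j\otimes e_j,
\]
with fixed unit vectors $e_j$ and smooth functions $\gamma_j\ge0$. So $B^s$ is the average of the $N$ families
\[
\tfrac c2I+N\gamma_j(B^s-\tfrac c2I)\,e_j\otimes e_j.
\]
These are attainable by Step~1, and hence so is $B^s$.

{\bf Step 3: skew parts.} Let $R=\nu\otimes e-e\otimes\nu$ be as in~\eqref{eq:laminate}. Let $k\colon S\to\R$ have finite $q$-variation, and let $\delta>0$. We claim that there is an attainable family $k(s)R+Z^s$, where $Z^s$ is symmetric, has finite $q$-variation, and satisfies $0\le Z^s\le3\delta I$.

Let $\rho_1,\dots,\rho_M$ be the points of $\delta\mathbb Z$ in $[-K,K]$, where $K\coloneqq2\sup|k|+\delta$. Let $\chi_j$ be the corresponding piecewise affine hat functions. For $\eta\in(0,\frac12]$ set
\[
\pi_j(s)\coloneqq(1-\eta)\chi_j\Big(\frac{k(s)}{1-\eta}\Big)+\frac\eta M.
\]
Then $\sum_j\pi_j=1$ and $\sum_j\pi_j\rho_j=k$. Moreover, for $\eta$ small,
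\[
\sum_j\pi_j(\rho_j-k)^2\le\delta^2+4K^2\eta\le2\delta^2.
\]
Let $a_j(s)\coloneqq\delta/(M\pi_j(s))$. The families $\delta I+(a_j(s)-\delta)e\otimes e+\rho_jR$ are attainable, by Step~1 and Corollary~\ref{cor:properties}(d). We laminate them in the direction $e$ with equal fractions. Formula~\eqref{eq:laminate} applies with $a=c=\delta$, and it proves the claim.

Finally, write $B^s_\skw=\sum_{i<j}k_{ij}(s)R_{ij}$, where the $R_{ij}$ are the elementary skew matrices, and let $N\coloneqq1+n(n-1)/2$. By the claim, there are attainable families $Nk_{ij}(s)R_{ij}+Z_{ij}^s$. For $\delta$ small, the symmetric family $NB^s_\sym-\sum_{i<j}Z^s_{ij}$ is uniformly positive definite, so it is attainable by Step~2. The average of these $N$ families is $B^s$, and Lemma~\ref{lem:closure} concludes the proof.
\end{proof}

\end{document}
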